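# Size-Constrained Weighted Ancestors in Optimal Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Bille, Nekrich and Pissis showed that weighted ancestor queries take constant time when every weight is at most the size of its subtree. Their structure occupies $O(n\log n)$ bits and is built in $O(n)$ time. We show that the space complexity of this problem is $n\log_2\log_2 n-n\pm o(n)$ bits, and we attain it with constant query time and linear construction time. For subtree sizes or leaf counts, $2n+o(n)$ bits and $O(n/\log n)$ construction time suffice. We also relax the size constraint. If weights are at most $\lambda$ times the subtree size, with $2\le\lambda\le n^{O(1)}$, the optimal query time in near-linear space is $\Theta(\log(2+\log\lambda/\log\log n))$.

## 1. Introduction

Let $T$ be an ordered rooted tree with $n$ nodes, and let $s(v)$ be the number of nodes in the subtree of $v$. A *weighting* gives each node an integer $w(v)\ge0$, with no child heavier than its parent. It is *size-constrained* if $1\le w(v)\le s(v)$ for all $v$. The query $\mathrm{WA}(u,k)$ returns the lowest ancestor of $u$, possibly $u$ itself, of weight at least $k$. It returns $\bot$ if there is none.

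We use the word RAM with $\Theta(\log n)$-bit words. Logarithms are binary, and $n$ is sufficiently large. As is usual for succinct trees, nodes are named by their preorder numbers. Unless stated otherwise, space bounds include the tree, the weights and all lookup tables.

### Previous results

For arbitrary polynomially bounded weights, $O(n)$ words give $O(\log\log n)$ query time [1, 6, 14]. This is optimal in $n\operatorname{polylog}n$ space, even for weights at most $n$ [10]. Navarro and Olivares [16] recently gave a distance-sensitive version, also in $O(n)$ words. Constant time in $O(n)$ words is known for string depths in suffix trees [2, 10] and for trees of height $O(\log n)$ [9].

For size-constrained weights, the best result we know is the main theorem of Bille, Nekrich and Pissis [4]. It gives $O(1)$ query time, $O(n)$ construction time and $O(n)$ words, that is, $O(n\log n)$ bits.

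### New results

Let $N(T)$ be the number of size-constrained weightings of $T$. The query answers determine the weights, since $w(u)\ge k$ exactly when $\mathrm{WA}(u,k)=u$. So any structure needs $\log N(T)-O(1)$ bits on some weighting of $T$, even if $T$ itself is available for free.

**Theorem 1 (optimal space).** Given a size-constrained tree $T$ with $n$ nodes and $\ell$ leaves, one can build in deterministic $O(n)$ time a structure that returns $\mathrm{WA}(u,k)$ and $w(u)$ in $O(1)$ time. Its size in bits is at most

$$\log\binom{2n}{2\ell}+\log N(T)+O\!\left(\frac{n(\log\log n)^2}{\log n}\right)\;\le\; n\log\log n-n+O\!\left(\frac{n}{\log^{1/3}n}\right).$$

Conversely, for every $n$ some $n$-node tree has

$$\log N(T)\ge n\log\log n-n-O\!\left(\frac{n\log\log n}{\log n}\right).$$

The space is therefore within $o(n)$ bits of the worst-case optimum. For each individual tree, it is within $2n+o(n)$ bits of the optimum for that tree.

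The applications in [4] use leaf counts and document counts. These need even less space.

**Theorem 2 (counting weights).** Queries can be answered in $O(1)$ time within the following bounds.

* **(a)** If $w(v)$ is the number of nodes, or of leaves, in the subtree of $v$, then $2n+o(n)$ bits suffice. Construction takes deterministic $O(n/\log n)$ time from the packed parenthesis sequence of $T$.
* **(b)** If leaves have weight 1 and every internal node weighs at most the sum of its children, then $3n+o(n)$ bits and deterministic $O(n)$ construction time suffice. This covers the number of distinct leaf colours in a subtree.

If the parenthesis sequence is already stored with constant-time navigation, the additional space is $o(n)$ bits in (a) and $n+o(n)$ bits in (b).

For example, $o(n)$ extra bits let Sadakane's compressed suffix tree [20] jump in constant time from a node to its lowest ancestor whose string occurs at least $k$ times.

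Our last result covers all polynomially bounded weightings. Define the *increment* of a node and the *mass* of a weighting by

$$\delta(v)=w(v)-\max_{c\text{ child of }v}w(c),\qquad \Lambda=\sum_v\delta(v),$$

where the empty maximum is 0. Put $t(x)=\log(2+\log x/\log\log n)$.

**Theorem 3 (beyond the size constraint).** Let $\rho$ and $\lambda$ be integers between 2 and $n^{O(1)}$.

* **(a)** Every weighted tree of mass at most $\rho n$ can be stored in $n\log\rho+O(n)$ bits with query time $O(t(\rho))$. For $\rho=\log^{O(1)}n$, queries take $O(1)$ time and construction takes deterministic $O(n)$ time.
* **(b)** If $w(v)\le\lambda s(v)$ for all $v$, then (a) applies with $\rho=O(\lambda\log n)$, and the query time is $O(t(\lambda))$.
* **(c)** The space in (a) is optimal up to $O(n)$ bits. Both query times are optimal among deterministic cell-probe structures using $n\operatorname{polylog}n$ space.

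Thus the theorem of [4] extends to $w\le\lambda s$ exactly when $\lambda$ is polylogarithmic. We claim no construction bound for larger $\rho$. All stated constructions use $O(n)$ words of working space.

### Techniques and credit

Our main observation is that mass controls the problem. Size-constrained trees have mass $O(n\log n)$, and deleting nodes never increases mass. Small mass also lets us cut a tree into clusters whose relative weights fit in a word.

Cutting a tree into small tabulated parts and coding each part separately is a standard method [7, 11, 15, 19]. Lemma 5 adapts the jump pointers and ladders of [3], and its part (b) uses the usual heavy-path search, as in [4, 10]. The code in Theorem 2(b) follows Hui [13] and Sadakane [21].

## 2. Preliminaries

We use the following known tools.

**(A) Succinct trees [17].** An $m$-node ordered tree can be stored in $2m+o(m)$ bits, in $O(m)$ time. Parent, depth, level ancestor and lowest common ancestor (LCA) queries then take $O(1)$ time.

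**(B) Bit vectors and sums [5, 19].** Rank and select on $m$ bits take $O(1)$ time, with $O(m)$ bits and $O(m)$ construction time. Any $q$ nonnegative integers with sum $Z\le n^{O(1)}$ can be stored in $q\log(1+Z/q)+O(q+\log n)$ bits with $O(1)$-time prefix sums.

**(C) Short items.** Take $q$ nonnegative integers, each $O(\log n)$. Store every $\lceil\log n\rceil$-th prefix sum in full and the others relative to these. This gives $O(1)$-time prefix sums in $O(q\log\log n+\log n)$ bits, after $O(q)$ time. Hence $q$ concatenated strings of $O(\log n)$ bits each can be accessed in $O(1)$ time with this overhead.

**(D) Predecessor search.** In linear space, predecessor and successor searches take $O(1)$ time on $O(\log n)$ keys [8], and $O(t(R))$ time on keys from $[0,R)$ [18]. For $m$ keys of $\kappa$ bits, where $\log m\le\kappa=O(\log m)$, deterministic queries with $m\operatorname{polylog}m$ cells of $O(\log m)$ bits need

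$$\Omega\!\left(\log\left(2+\frac{\kappa-\log m}{\log\log m}\right)\right)$$

probes [18].

For a node set $M$ containing the root, let $T[M]$ be the tree on $M$ in which a node's parent is its lowest proper ancestor in $M$. It inherits the preorder and weights of $T$.

For $k\ge1$, call a node *$k$-minimal* if it has weight at least $k$ and none of its children does. Let $L_k$ be the number of such nodes.

**Lemma 4.**

* (a) $L_1\ge L_2\ge\cdots$, and $\Lambda=\sum_{k\ge1}L_k$.
* (b) The mass of $T[M]$ is at most that of $T$.
* (c) If $w\le\lambda s$ for an integer $\lambda\ge1$, then $\Lambda\le\lambda n(1+\ln n)$.

*Proof.* A node $v$ is $k$-minimal for exactly $\delta(v)$ values of $k$. This gives the sum in (a).

The nodes of weight at least $k$ form an ancestor-closed set with $L_k$ leaves. So $L_k$ is the largest size of an antichain among them. That size cannot grow when $k$ increases or nodes are deleted, which proves (a) and (b).

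In (c), the $k$-minimal nodes have disjoint subtrees of size at least $\lceil k/\lambda\rceil$. Hence $L_k\le n/\lceil k/\lambda\rceil$. Sum over $k\le\lambda n$. ∎

## 3. A structure for small trees

The following structure uses many words per node. We will apply it only after shrinking the tree.

**Lemma 5.** Let $S$ be a weighted tree with $m\le n$ nodes and mass $\Lambda\le n^{O(1)}$. Let $R$ be a power of two with $2\le R\le n$. Queries on $S$ can be answered

* (a) in $O(1)$ time with $O(m(R+\log n)+\Lambda/R)$ words, built deterministically in $O(\log n)$ time per word; or
* (b) in $O(t(R))$ time with $O(m\log n+\Lambda/R)$ words.

*Proof.* Store the weights explicitly and the tree by (A). Reject any $k$ above the root's weight.

*Thresholds divisible by $R$.* For each power of two $K$ with $R\le K\le w(\mathrm{root})$, store:

* for each node $u$, the node $\mathrm{WA}(u,K)$ and a pointer to the record of one $K$-minimal descendant $z$ of that node;
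* for each $K$-minimal node $z$, a record listing $\mathrm{WA}(z,k)$ for all multiples $k$ of $R$ in $[K,2K)$.

Let $k\in[K,2K)$ be a multiple of $R$, and let $v=\mathrm{WA}(u,K)$. Then $\mathrm{WA}(u,k)=\mathrm{WA}(v,k)$. Since $v$ is an ancestor of $z$, the answer is the higher of $v$ and $\mathrm{WA}(z,k)$.

The first item takes $O(m\log n)$ words. By Lemma 4(a), $KL_K\le2\sum_{K/2<j\le K}L_j$. So the records have $\sum_K KL_K/R\le2\Lambda/R$ entries in total.

*General thresholds.* Compute $v=\mathrm{WA}(u,R\lfloor k/R\rfloor)$, taking $v=u$ if $k<R$. If $w(v)\ge k$, return $v$. Otherwise the answer is $\mathrm{WA}(v,k)$, and $\lfloor w(v)/R\rfloor=\lfloor k/R\rfloor$.

For (a), store $\mathrm{WA}(v,w(v)+d)$ for every node $v$ and every $0<d<R$. Each stored answer is computed by binary search with level ancestors. The nodes $z$ are found in one bottom-up pass per $K$.

For (b), cut every edge whose endpoints differ in $\lfloor w/R\rfloor$. If the root of $v$'s component has weight below $k$, its parent is the answer. Otherwise the answer lies in that component.

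Decompose each component into heavy paths. Each node stores a fusion tree on the top weights of the $O(\log n)$ paths between it and its component's root. It also stores its lowest ancestor on each of these paths. Each path stores a successor structure on its weights modulo $R$. Ties are resolved in favour of the lowest node.

The fusion tree of $v$ finds the lowest path whose top has weight at least $k$. One successor search finds the lowest node of weight at least $k$ on that path. Return the higher of this node and $v$'s lowest ancestor on the path. The bounds follow from (D). ∎

## 4. Shrinking a tree

### 4.1 Clusters

Let $S$ be a weighted tree with $m\le n$ nodes, and let $2\le b\le\frac12\log n$. Let $M$ be an LCA-closed set of *marked* nodes containing $1,1+b,1+2b,\dots$. Any set can be made LCA-closed by adding the LCAs of members that are consecutive in preorder. This at most doubles its size.

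Consider a connected component of $S-M$. At most one marked node has its parent in the component, because the LCA of two such nodes would lie in the component. We form two kinds of clusters.

* If there is such a node $y$, the component is a *spine cluster* with *hole* $y$. It consists of a subtree of $S$ minus the subtree of $y$. Its *spine* is the set of ancestors of $y$ in it.
* Every other component is a complete subtree. Merge each maximal run of these whose roots are consecutive siblings into one *plain cluster*. Its spine is empty.

The roots of a cluster have a common marked parent, its *anchor*. No edge joins two different clusters.

There are fewer than $|M|$ spine clusters. A marked node with $d$ children in $S[M]$ anchors at most $d+1$ plain clusters. So there are $O(|M|)$ clusters.

A plain cluster is one preorder interval. A spine cluster consists of a *left part*, which ends just before its hole, and a possibly empty *right part*, which starts just after the hole's subtree. These intervals contain no marked node, so each has fewer than $b$ nodes. Every cluster $C$ therefore has $|C|<2b$.

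Call these intervals and the single marked nodes *pieces*. They form a tree $Q$, in which the parent of a piece is the piece containing the parent of its first node. Plain clusters and right parts are leaves of $Q$. The children of a left part are its hole and its right part, if any. The preorder of $Q$ is the left-to-right order of the pieces.

The *shape* of $C$ is the ordered forest on $C$, with the parent of the hole flagged. It can be written in $2|C|+O(\log b)$ bits. It determines the spine and which nodes of $C$ are leaves of $S$.

Let $W$ be the weight of the hole, or 0 if $C$ is plain. The *pattern* of $C$ is

$$p(v)=\begin{cases}w(v)-W&\text{if }v\text{ is on the spine},\\ w(v)&\text{otherwise.}\end{cases}$$

Writing $\delta(C)=\sum_{v\in C}\delta(v)$, we have

$$0\le p(v)\le\delta(C).\tag{1}$$

The lower bound is monotonicity. For the upper bound, follow maximum-weight children from $v$ until reaching a leaf in $C$ or the hole. Then $w(v)$ is the sum of the increments visited in $C$, plus $W$ if the hole was reached. Only spine nodes can reach the hole.

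### 4.2 The reduction

**Lemma 6.** Suppose all pattern entries are below $D=n^{o(1)}$. Suppose each cluster has a *code* of at most $\frac12\log n$ bits, and equal codes imply equal shapes and equal patterns. Then there is a structure of

$$\sum_C|\mathrm{code}(C)|+O(|M|\log\log n)+n^{1/2+o(1)}$$

bits that performs the following reductions in $O(1)$ time:

* a weight query on $S$ to at most one weight query on $S[M]$;
* a WA query on $S$ to one WA query and at most one weight query on $S[M]$.

Given the pieces, $Q$, $S[M]$ and the codes, construction takes $O(|M|)+n^{1/2+o(1)}$ time, provided the shape and pattern of any one cluster can be listed in $n^{o(1)}$ time.

*Proof. Navigation.* Store $Q$ and $S[M]$ by (A). Store the piece lengths by (C), and the kind of each piece in two bits. Store each code, again by (C), with the first piece of its cluster. A rank/select bit vector over the pieces translates between marked pieces and nodes of $S[M]$.

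To map nodes to pieces, divide the preorder into blocks of $b$ nodes. There are at most $|M|$ blocks. If $j$ pieces start in a block, store $j$ and the index of their starting positions among the $j$-subsets of the block. This takes $j\log b+O(\log b)$ bits. Prefix sums of the numbers $j$, together with a table over all subsets of a block, give the piece containing any node.

The tree $Q$ now gives a node's cluster and anchor. The hole is the piece following the left part. The piece lengths give the node's position in its cluster. They also convert positions of its ancestors in the cluster back to node names, since these ancestors lie in its own piece or in the left part. Apart from the codes and tables, all this takes $O(|M|\log\log n)$ bits.

*Inside a cluster.* A table indexed by codes gives the pattern entries, spine membership and flagged node. So $w(v)$ can be computed from $W$, which is a weight in $S[M]$.

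For unmarked $u$, let $\mathrm{local}(u,k)$ be the lowest ancestor of $u$ in its cluster with weight at least $k$, or the anchor if there is none. For marked $u$, put $\mathrm{local}(u,k)=u$.

Clip $k$ and $k-W$ to the range $[0,D]$, obtaining $k_1$ and $k_2$. The condition $w(v)\ge k$ is equivalent to $p(v)\ge k_1$ off the spine and to $p(v)\ge k_2$ on it. So $\mathrm{local}$ is one lookup in a table indexed by the code, the position of $u$, $k_1$ and $k_2$.

These tables have $O(\sqrt n\,bD^2)=n^{1/2+o(1)}$ entries. The entries for a code are filled by brute force when that code first occurs.

*Queries.* Let $x$ be the lowest marked ancestor of $u$, and compute $z=\mathrm{WA}_{S[M]}(x,k)$.

1. If $z=\bot$, return $\bot$. This is correct because the root is marked.
2. If $z=x$, return $\mathrm{local}(u,k)$.
3. Otherwise, use a level ancestor query to find the child $y$ of $z$ in $S[M]$ that is an ancestor of $x$. Return $\mathrm{local}(\mathrm{parent}_S(y),k)$.

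In the third case, $w(y)<k\le w(z)$. The nodes strictly between $y$ and $z$, if any, form the spine of the cluster with hole $y$, so the answer is correct. The parent of $y$ is either $z$ or the flagged node of that cluster, and is found through $Q$. ∎

### 4.3 Iterating the reduction

Fix $\rho\ge2$ with $\log\rho\le\log^{1/3}n$. Let $R$ be the least power of two that is at least $\rho\log^2n$, and put

$$D=2R^2,\qquad b=\left\lfloor\frac{\varepsilon\log n}{\log D}\right\rfloor.$$

All codes used with these parameters have $O(b\log D)$ bits. Choose the absolute constant $\varepsilon>0$ small enough that the codes, and the arguments of the tables that compute them, have at most $\frac12\log n$ bits.

Let $S$ have $m\le n$ nodes and mass at most $\rho n$. Its *standard marking* is obtained as follows:

1. Mark the nodes $1,1+b,1+2b,\dots$.
2. Mark each node $v$ at which $\lfloor R^{-2}\sum_{u\le v}\delta(u)\rfloor$ increases, summing in preorder.
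3. Close the marked set under LCA.

This takes $O(m)$ time. Each interval of unmarked nodes has total increment below $R^2$. Therefore

$$|M|\le2\left(\frac mb+1+\frac{\rho n}{R^2}\right),\qquad \delta(C)<D\ \text{ for every cluster }C.\tag{2}$$

By (1), all pattern entries are below $D$.

**Proposition 7.** Such a tree $S$ can be stored in $O(m\log D+n/\log n)$ bits, with $O(1)$-time weight queries and $O(t(\rho))$-time WA queries. If $\rho=\log^{O(1)}n$, construction takes deterministic $O(m+n/\log n)$ time.

*Proof.* Apply Lemma 6 with the standard marking. As the code of $C$, write out its shape and pattern in $O(|C|\log D)$ bits. By Lemma 4(b), $S[M]$ again has mass at most $\rho n$, so we can repeat with the same parameters.

By (2), using $b\ge4$ and $R^2\le n$, the number of nodes after $i$ rounds satisfies

$$m_i\le m(2/b)^i+O(\rho n/R^2).$$

Any constant number of rounds costs $O(m\log D+n/\log n)$ bits and $O(m+n/\log n)$ construction time. It reduces a query to $O(1)$ queries on the final tree.

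If $\rho=\log^{O(1)}n$, then $b=\Theta(\log n/\log\log n)$ and $R$ is polylogarithmic. Choose a constant $r$ with $(b/2)^r\ge R^2$, so that $m_r=O(\rho n/R^2)$. Lemma 5(a) stores the final tree in $O(\rho n/R)=O(n/\log^2n)$ words and takes $O(n/\log n)$ time.

In general $b=\Omega(\log^{2/3}n)$, so $m_5=O(n/\log^3n)$. Lemma 5(b) stores that tree in $O(n/\log^2n)$ words, with query time $O(t(R))=O(t(\rho))$. ∎

Each structure below applies the reduction once to $T$, with a code suited to the weights, and stores $T[M]$ separately.

## 5. The data structure of Theorem 1

By Lemma 4(c) we may take $\rho=\lceil1+\ln n\rceil$. Then $\log D=\Theta(\log\log n)$, and the standard marking has $|M|=O(n\log\log n/\log n)$. Store $T[M]$ by Proposition 7. Everything except the codes for $T$ then takes $O(n(\log\log n)^2/\log n)$ bits.

**Coding the shape.** Suppose $C$ has $c$ nodes, of which $j$ are leaves of $T$. Write $c$, $j$ and the flagged position in fixed-width fields of $O(\log b)$ bits. The forest on $C$ has $j$ or $j+1$ leaves. Write its index among all $c$-node forests with $j$ or $j+1$ leaves.

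The parenthesis sequence of a forest with $i$ leaves has $2i$ runs and is determined by their endpoints. So the number of candidates is at most

$$\binom{2c}{2j}+\binom{2c}{2j+2}\le(1+2c^2)\binom{2c}{2j}.$$

Treat each marked node as a further part with $c=1$ and $j\in\{0,1\}$. Vandermonde's identity then gives $\prod_C\binom{2c}{2j}\le\binom{2n}{2\ell}$. Hence the shapes take at most $\log\binom{2n}{2\ell}+O(|M|\log b)$ bits.

**Coding the pattern.** Call $q\in\{0,\dots,D-1\}^C$ *feasible* if replacing the pattern of $C$ by $q$, with all weights outside $C$ fixed, gives a size-constrained weighting. The actual pattern is feasible.

Let $x$ be the anchor and $y$ the hole, with $s(y)=0$ for a plain cluster. Let $s_C(v)$ count the descendants of $v$ in $C$, including $v$. Then $q$ is feasible exactly when:

* $q(v)\le q(v')$ whenever $v$ is a child of $v'$ in $C$ and both are on, or both are off, the spine;
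* $q(v)\le q(v')+W$ whenever $v$ is off the spine and its parent $v'$ is on it;
* $q(v)\le w(x)-W$ for each root $v$ of $C$;
* $1\le q(v)\le s_C(v)$ for $v$ off the spine;
* $q(v)\le s_C(v)+(s(y)-W)$ for $v$ on the spine.

The constraint on the edge to the hole, and positivity on the spine, follow from $q\ge0$.

The three numbers $W$, $w(x)-W$ and $s(y)-W$ are nonnegative. Since $q(v)<D$, capping each of them at $D$ changes none of the conditions. So the shape and the three capped numbers determine the set $F_C$ of feasible vectors. We write the capped numbers in $O(\log D)$ bits, followed by the index of the actual pattern in $F_C$.

No edge joins two clusters. Choosing one feasible vector for every cluster therefore gives a size-constrained weighting of $T$, and different choices give different weightings. Hence

$$\prod_C|F_C|\le N(T).$$

The patterns thus take at most $\log N(T)+O(|M|\log D)$ bits.

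Both kinds of index are read from tables built by enumeration in $n^{1/2+o(1)}$ time. Each cluster is then encoded in $O(|C|)$ time. Lemma 6 gives the time bounds and the first space bound of Theorem 1.

## 6. Counting size-constrained weightings

This section proves the two remaining inequalities of Theorem 1.

### 6.1 Upper bound

**Lemma 8.** For every tree with $n$ nodes and $\ell$ leaves, and every real $a\ge1$,

$$N(T)\le\left(a+\tfrac12\log n\right)^n e^{2n/a}\,a^{-\ell}.$$

*Proof.* Put $\mu_v=a+\frac12\log s(v)$ and $\mu=a+\frac12\log n$. We first show that every size-constrained weighting satisfies

$$\sum_v\frac{\delta(v)}{\mu_v}\le B,\qquad\text{where } B=\sum_v\left(\frac1{\mu_v}+\ln\frac{\mu}{\mu_v}\right).\tag{3}$$

Let $v^*$ be a child of $v$ with the largest subtree. For a leaf $v$, set $w(v^*)=s(v^*)=0$. Then

$$\sum_v\frac{\delta(v)}{\mu_v}\le\sum_v\frac{w(v)-w(v^*)}{\mu_v}\le\sum_v\frac{s(v)-s(v^*)}{\mu_v}.\tag{4}$$

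The second inequality holds because the coefficient of each $w(v)$ is either $1/\mu_v$ or $1/\mu_v-1/\mu_{\mathrm{parent}(v)}$, and both are nonnegative.

Every probability distribution $\pi$ has entropy $H(\pi)\ge2(1-\pi_{\max})$ [12]. Indeed, if $\pi_{\max}\le\frac12$, then $H(\pi)\ge\log(1/\pi_{\max})\ge2(1-\pi_{\max})$. Otherwise $H(\pi)$ is at least the binary entropy of $\pi_{\max}$, and concavity gives the claim.

For an internal node $v$, apply this to $\pi_c=s(c)/(s(v)-1)$, where $c$ ranges over its children:

$$s(v)-s(v^*)\le1+\frac12\sum_c s(c)\log\frac{s(v)-1}{s(c)}\le1+\sum_c s(c)(\mu_v-\mu_c).$$

The resulting bound also holds at leaves. Divide by $\mu_v$ and use $1-\mu_c/\mu_v\le\ln(\mu_v/\mu_c)$. The right side of (4) is then at most

$$\sum_v\frac1{\mu_v}+\sum_{\text{edges }(v,c)}s(c)\ln\frac{\mu_v}{\mu_c}.$$

The edge $(v,c)$ lies on the root paths of exactly $s(c)$ nodes. Telescoping along these paths turns the last sum into $\sum_u\ln(\mu/\mu_u)$. This proves (3).

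A weighting is determined by its increments, and every leaf has increment 1. By (3),

$$N(T)\le\sum_w e^{B-\sum_v\delta(v)/\mu_v}\le e^B\prod_{v\text{ leaf}}e^{-1/\mu_v}\prod_{v\text{ internal}}\frac1{1-e^{-1/\mu_v}}.$$

Distribute $e^B$ over the nodes. Each leaf contributes $\mu/a$. Since $1/(1-e^{-1/\mu_v})\le1+\mu_v$, each internal node contributes at most $e^{1/\mu_v}\mu(1+1/\mu_v)\le\mu e^{2/a}$. ∎

The binomial theorem gives $\binom{2n}{2\ell}a^{-\ell}\le(1+a^{-1/2})^{2n}$. Together with Lemma 8,

$$\log\binom{2n}{2\ell}+\log N(T)\le n\log\frac{\log n}{2}+O\!\left(\frac{na}{\log n}+\frac n{\sqrt a}\right).$$

Taking $a=\log^{2/3}n$ gives the second space bound of Theorem 1.

### 6.2 Lower bound

Put

$$h=\lfloor\log n-2\log\log n\rfloor,\qquad q=\left\lfloor\frac n{h2^{h-1}}\right\rfloor,\qquad g=q2^{h-1}.$$

Take a complete binary tree with levels $1,\dots,h$, numbered from the bottom. Replace each level-$i$ node by a vertical path of $d_i=q2^{i-1}$ nodes. Each level now has $g$ nodes, and $n-n/\log n\le hg\le n$. Add $n-hg$ nodes in a path above the root, each of weight $hg$.

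Let $s_i$ be the subtree size at the top of a level-$i$ path. From $s_1=d_1$ and $s_i=2s_{i-1}+d_i$ we get $s_i=i\,d_i$.

Give weight 1 to all nodes of level 1. On each path of level $i\ge2$, independently choose any weights in $(s_{i-1},2s_{i-1}]$ that are nondecreasing upwards. Every node on this level has size greater than $2s_{i-1}$, and these ranges increase with $i$. So every choice is a size-constrained weighting.

Using $d!\le e\sqrt d\,(d/e)^d$ and $s_{i-1}=(i-1)d_i/2$, the number of choices on one level-$i$ path is

$$\binom{s_{i-1}+d_i-1}{d_i}\ge\frac{s_{i-1}^{d_i}}{d_i!}\ge\frac1{e\sqrt n}\left(\frac{e(i-1)}2\right)^{d_i}.$$

There are fewer than $2^h\le n/\log^2n$ paths. Multiplying over all of them, and using $(h-1)!\ge((h-1)/e)^{h-1}$, gives

$$N(T)\ge(e\sqrt n)^{-2^h}\left((e/2)^{h-1}(h-1)!\right)^g\ge2^{-O(n/\log n)}\left(\frac{h-1}2\right)^{(h-1)g}.$$

Here $(h-1)g=n-O(n/\log n)$ and $\log\frac{h-1}2=\log\log n-1-O(\log\log n/\log n)$. Taking logarithms completes the proof of Theorem 1. ∎

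## 7. Proof of Theorem 2

Let $b_0=\lfloor(\log n)/20\rfloor$. Use the *coarse marking*: mark $1,1+b_0,1+2b_0,\dots$ and close under LCA. Then $|M|=O(n/\log n)$.

Both kinds of weighting are size-constrained. So Proposition 7 stores $T[M]$ in $O(n\log\log n/\log n)$ bits and takes $O(n/\log n)$ time. It remains to give the codes for Lemma 6 and, in (a), to compute the decomposition quickly.

**Codes for (a).** Here $p(v)$ counts the nodes, or the leaves of $T$, that lie in $C$ and in the subtree of $v$. So $p(v)<2b_0$, and the shape alone is a valid code. The codes total $2n+o(n)$ bits.

**Codes for (b).** For an internal node $v$ of $T$, put $\sigma(v)=\sum_{c\text{ child of }v}w(c)-w(v)\ge0$. Within a cluster, $p(v)=1$ at leaves of $T$. At all other nodes,

$$p(v)=\sum_{c\in C,\ c\text{ child of }v}p(c)-\sigma(v).$$

So the shape and the values $\sigma$ determine $p$, and $p(v)\le|C|<2b_0$.

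Suppose $C$ contains $j$ leaves of $T$. Summing the recurrence over $C$ gives

$$\sum_{v\in C\text{ internal}}\sigma(v)=j-\sum_{v\text{ root of }C}p(v)\le j.$$

The $|C|-j$ values of $\sigma$ therefore take at most $|C|$ bits in unary. Append them to the shape. Each code has at most $3|C|+O(\log b_0)\le\frac12\log n$ bits, and the total is $3n+o(n)$. All of this is computable in $O(n)$ time.

**Reusing a stored tree.** A plain cluster is one substring of the parenthesis sequence. A spine cluster is two substrings, delimited by the parentheses of its root and of its hole. If the sequence is already stored with navigation, we read the shape from it in $O(1)$ time instead of storing it. This saves the $2n$ bits.

**Construction in $O(n/\log n)$ time for (a).** We use a batched operation: given $O(n/\log n)$ opening parentheses, find each one's match and its parent's opening parenthesis.

Radix-sort the given positions. Cut the sequence into $O(n/\log n)$ chunks of length at most $b_0$, with each given position in a chunk of its own. A table cancels the matched pairs within a chunk, leaving some closing parentheses followed by some opening ones.

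Scan the chunks with a stack. Each entry holds a chunk and the number of its opening parentheses that are still unmatched. Each chunk pops some entries, shortens at most one, and pushes at most one. So the scan takes $O(n/\log n)$ time. Parents are read from the top of the stack, and matches are found when entries are popped. Tables convert the counts to positions.

The decomposition is now computed in three steps.

1. Locate the nodes $1,1+b_0,\dots$ by counting opening parentheses chunk by chunk.
2. For consecutive such nodes $v<v'$, scan the substring from the opening parenthesis of $v$ through that of $v'$ in the same way. Let $c$ be the node of its first unmatched opening parenthesis. Then $c$ is the highest ancestor of $v'$ with preorder number at least $v$. The LCA of $v$ and $v'$ is $v$ if $c=v$, and the parent of $c$ otherwise. These scans take $O(n/\log n)$ time in total. Two batched operations now give both parentheses of every marked node.
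3. The parentheses of marked nodes cut the sequence into gaps. Each gap consists of the right substring of a spine cluster, a plain cluster, and the left substring of a spine cluster, any of which may be absent. The first ends at the gap's last unmatched closing parenthesis. The third starts at its first unmatched opening parenthesis. Gaps have length $O(b_0)$, so each is split with $O(1)$ lookups.

The two substrings of a spine cluster are paired through its hole. Tables give the shapes and piece lengths, and one stack pass gives $Q$ and $T[M]$. The weights of marked nodes are differences of prefix counts of "(" or of "()", which are computed in one more scan. Lemma 6 finishes the construction in $O(n/\log n)$ time. ∎

## 8. Proof of Theorem 3

**Part (a) when $\log\rho\le\log^{1/3}n$.** Use the standard marking, for which $|M|=O(n/b)$, and store $T[M]$ by Proposition 7. The code of $C$ consists of:

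* its shape;
* the numbers $\min(W,D)$ and $\delta(C)$;
* the index of $(\delta(v))_{v\in C}$ among the nonnegative integer vectors with sum $\delta(C)$.

This code determines the pattern. Off the spine, the weights follow from the increments. For a spine node $v$, let $v'$ be its child towards the hole, with $p(v')=0$ if $v'$ is the hole. Then

$$p(v)=\delta(v)+\max\Big(\{p(v')\}\cup\{p(c)-W: c\ne v'\text{ a child of }v\}\Big).$$

Since $p(c)<D$ and $p(v')\ge0$, capping $W$ at $D$ does not change this maximum.

Independent choices of the clusters' vectors give distinct increment vectors on $T$ with sum $\Lambda$. So the indices take at most

$$\log\binom{\Lambda+n-1}{n-1}+O(|M|)\le n\log\rho+O(n)$$

bits. Everything else takes $2n+O((n/b)\log D+n/\log n)=2n+o(n)$ bits. As in Section 5, tables compute the codes in $O(n)$ time. Lemma 6 and Proposition 7 give the claimed query and construction times.

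**Part (a) when $\log\rho>\log^{1/3}n$.** Now $t(\rho)=\Theta(\log\log n)$. Use the coarse marking and the navigation structure from the proof of Lemma 6, and store $T$ by (A). Store $T[M]$ with explicit weights and a linear-space, $O(\log\log n)$-time weighted ancestor structure [1, 6, 14]. All this takes $O(n)$ bits.

Let every internal node of $T$ pick one maximum-weight child. The picked edges divide each cluster into vertical chains. List each cluster chain by chain, in preorder of the chains' top nodes, with each chain listed bottom-up. Concatenate these lists and store the corresponding increments by (B), in $n\log\rho+O(n)$ bits. Store the starting position of each cluster's list by (C).

For each cluster, store its shape and one bit per node saying whether its parent picked it. This description has at most $\frac12\log n$ bits, and the descriptions total $O(n)$ bits. Given a description and a node $v$, a table returns the list positions of $v$ and of the bottom of its chain. It also says whether that bottom node picked the hole.

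Now $w(v)$ is a difference of two prefix sums, plus $W$ if the hole was picked. So every weight is available in $O(1)$ time. Run the query algorithm of Lemma 6, computing $\mathrm{local}$ by binary search over fewer than $2b_0$ ancestors. The query time is $O(\log\log n)$.

**Part (b).** Apply Lemma 4(c), and note that $t(O(\lambda\log n))=O(t(\lambda))$.

**Part (c), space.** On any fixed tree, every nonnegative integer vector is the increment vector of exactly one weighting. So there are $\binom{\rho n+n-1}{n-1}\ge\rho^{n-1}$ weightings of mass $\rho n$. The queries distinguish them, so $n\log\rho-O(\log n)$ bits are necessary.

**Part (c), time.** Put $m=\lfloor n/2\rfloor$ and $\kappa=\lfloor\log(\lambda m)\rfloor$. Given keys $x_1<\dots<x_m$ in $[0,2^\kappa)$, build a path of $n$ nodes. The lowest $n-m$ nodes have weight 1. The others have weights $x_1+1,\dots,x_m+1$, from the bottom up.

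This weighting satisfies $1\le w\le\lambda s$ and has mass at most $\lambda n$. A query from the leaf with threshold $x+2$ identifies the first key greater than $x$, if there is one. One access to the sorted key array then gives the predecessor of $x$.

By (D), this requires $\Omega(t(\lambda))$ probes in $n\operatorname{polylog}n$ space. Taking $\lambda=\rho$ gives the lower bound for (a). ∎
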